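# The exact power type of Rolewicz's property (β)

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $p\in(1,\infty)$ we give a metric characterization of the separable Banach spaces that have an equivalent norm with property $(\beta)$ of power type $p$. The characterizations of Zhang and of Baudier and Gartland do not determine this exponent. The main tool is a renorming theorem: a separable $(\beta)$-renormable space attains the same power types for $(\beta)$ as for asymptotic uniform convexity. We also identify the umbel $p$-convex Banach spaces, solve a renorming problem of Baudier and Gartland for separable spaces, and determine the distortion of countably branching trees, up to a constant factor, in every $(\beta)$-renormable space.

## 1. Introduction

Banach spaces are real and infinite-dimensional, and $1<p<\infty$. A norm has *property $(\beta)$* if for each $t>0$ there is $\delta(t)>0$ such that
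$$\inf_n\|(x+x_n)/2\|\le 1-\delta(t)$$
for every $x\in B_X$ and every $t$-separated sequence $(x_n)$ in $B_X$. It has *property $(\beta_p)$* if one can take $\delta(t)=ct^p$. We write $\langle\beta\rangle$ and $\langle\beta_p\rangle$ for the classes of spaces with such an equivalent norm. The abbreviations $p$-AUC and $r$-AUS mean asymptotically uniformly convex of power type $p$ and asymptotically uniformly smooth of power type $r$.

Let $\mathcal T$ be the tree of finite increasing sequences in $\mathbb N$, with its graph metric. Let $\mathcal T_h$ consist of the sequences of length at most $h$. We write $u<v$ if $v$ properly extends $u$, $v^-$ for the parent of $v$, and $v\wedge w$ for the greatest common ancestor. A pair $v\ne w$ is *separated* if $|v|=|w|$ and all entries of $w$ after $v\wedge w$ exceed $\max v$.

### 1.1 Previous results

Baudier, Kalton and Lancien [BKL] proved that a reflexive space fails to be in $\langle\beta\rangle$ if and only if it contains $\mathcal T$ bi-Lipschitzly (see also [DKLR]). Zhang [Z, Theorem 3.1] removed reflexivity by requiring the lower Lipschitz bound only for separated pairs. He deduced that $\langle\beta\rangle$ is stable under coarse Lipschitz embeddings and nonlinear quotients.

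Baudier and Gartland [BG] introduced two quantitative invariants. For $h=2^k$, a *block* is an integer interval $(\ell2^s,(\ell+1)2^s]\subseteq(0,h]$. Its left and right halves are $I_-$ and $I_+$. For a map $f$ from $\mathcal T_h$ to a metric space and a block $I=(a,b]$, put
$$\sigma_f(I)=\inf_{|u|=a}\ \inf_{v>u,\,|v|=b}\ \liminf_{j\to\infty}\ \inf_{w\ge u^\frown j,\,|w|=b}d(f(v),f(w)).$$
The space is *umbel $p$-convex* if, uniformly in $k$ and $f$,
$$\sum_{I\text{ a right half},\ |I|\ge2}|I|^{1-p}\sigma_f(I)^p\le C\sum_{i=1}^h\sup_{|v|=i}d(f(v),f(v^-))^p. \tag{1}$$
It is *infrasup-umbel $p$-convex* if it satisfies the weaker inequality
$$\sum_{s=1}^{k-1}2^{-sp}\inf_{|v|=|w|=|v\wedge w|+2^s}d(f(v),f(w))^p\le C\operatorname{Lip}(f)^p. \tag{2}$$

The best quantitative results I know of are the following.

* Spaces in $\langle\beta_p\rangle$ are umbel $p$-convex. Conversely, an umbel $p$-convex Banach space is in $\langle\beta_{p_1}\rangle$ for *some* $p_1$ [BG]. Problem 2 of [BG] asks whether every $p_1>p$ works.
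* An example of Kalton is uniformly homeomorphic to a $(\beta_p)$ space and is umbel $p$-convex, but is not in $\langle\beta_p\rangle$ (see [DKR] and the concluding section of [BG]). So (1) does not characterize $\langle\beta_p\rangle$.
* A norm on a reflexive space that is both $p$-AUC and $r$-AUS has $(\beta)$ of power type $r(p-1)/(r-1)$ [DKRRZ, Theorem 5.2]. This exponent exceeds $p$ when $r<p$, and tends to infinity as $r\to1$.
* For $X\in\langle\beta_p\rangle$, the least distortion $c_X(\mathcal T_h)$ of $\mathcal T_h$ in $X$ is at least $c(\log h)^{1/p}$ [BZ].

### 1.2 New results

Our invariant lets the lengths of the edges depend on the branch.

A *timed tree* is a subtree $T\subseteq\mathcal T$ containing the root, with the following properties.

* It has no infinite branch.
* Each $u\in T$ is either a leaf or has all its successors $u^\frown j$, $j>\max u$, in $T$.
* Each non-leaf $u$ carries a closed dyadic interval $I_u\subseteq[0,1]$, called its *step*. Along every path from the root to a leaf, the steps tile $[0,1]$ from left to right.

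The time $\tau(u)$ is the total length of the steps preceding $u$. We give the edges from $u$ to its successors length $|I_u|$ and use the path metric.

A pair $(u,I)$ is *admissible* if $I\subseteq[0,1]$ is a dyadic interval that contains $I_u$ and has the same left endpoint. Dyadic intervals are nested or non-overlapping, so every branch through $u$ then has a vertex at time $\max I$. Put
$$\sigma_f(u,I)=\inf_{v>u,\ \tau(v)=\max I}\ \liminf_{j\to\infty}\ \inf_{w\ge u^\frown j,\ \tau(w)=\max I}d(f(v),f(w)).$$
For a leaf $b$, let $\mathcal R(b)$ be the finite set of admissible pairs $(u,I)$ such that $u<b$ and $I$ is the right half of a dyadic interval.

**Definition.** A metric space $M$ is *adaptively umbel $p$-convex* if there is $C$ such that every Lipschitz map $f$ from a timed tree to $M$ satisfies
$$\inf_{b\text{ leaf}}\ \sum_{(u,I)\in\mathcal R(b)}|I|^{1-p}\sigma_f(u,I)^p\le C\operatorname{Lip}(f)^p. \tag{3}$$

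This is a bi-Lipschitz invariant.

**Theorem A.** *For a separable Banach space $X$, the following are equivalent.*

1. *$X\in\langle\beta_p\rangle$.*
2. *$X\in\langle\beta\rangle$ and $X$ has an equivalent $p$-AUC norm.*
3. *$X$ is adaptively umbel $p$-convex.*

This is an asymptotic counterpart of the characterization of $p$-uniform convexity by Markov $p$-convexity, due to Lee, Naor and Peres and to Mendel and Naor [MN].

A *weak tree* in $B_X$ is a family $(x_\alpha)_{\alpha\in S}\subseteq B_X$ indexed by a tree $S\subseteq\mathbb N^{<\omega}$ with no infinite branch. Each non-leaf $\alpha$ has all successors $\alpha^\frown j$, $j\in\mathbb N$, and carries a *weight* $a_\alpha\ge0$ such that
$$x_{\alpha^\frown j}\to x_\alpha\text{ weakly},\qquad \|x_{\alpha^\frown j}-x_\alpha\|\ge a_\alpha\quad\text{for all }j.$$
The tree has *type* $(a_1,\dots,a_n)$ if all leaves have length $n$ and $a_\alpha=a_{|\alpha|+1}>0$. We say that $X$ has $(L_p)$ if $\sum_d a_d^p$ is uniformly bounded over all types that occur. This is an asymptotic lower $\ell_p$-estimate.

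**Theorem B.** *For any Banach space $X$, the following are equivalent.*

1. *$X$ is umbel $p$-convex.*
2. *$X$ is reflexive and infrasup-umbel $p$-convex.*
3. *$X\in\langle\beta\rangle$ and $X$ has $(L_p)$.*

*If these hold and $X$ is separable, then $X\in\langle\beta_{p_1}\rangle$ for every $p_1>p$.*

The last assertion solves [BG, Problem 2] for separable spaces. It also gives Zhang's stability theorems their optimal exponent.

**Corollary C.** *Let $X$ be an umbel $p$-convex Banach space, for instance $X\in\langle\beta_p\rangle$, and let $Y$ be a separable Banach space. Suppose that $Y$ coarse Lipschitz embeds into $X$, or that $Y$ is a uniform or coarse quotient of a subset of $X$ by a map that is Lipschitz for large distances. Then $Y\in\langle\beta_{p_1}\rangle$ for every $p_1>p$.*

Kalton's example rules out $p_1=p$ in both statements.

Finally, let $z_X(h)$ be the infimum of $\operatorname{Lip}(f)$ over maps $f:\mathcal T_h\to X$ with $\|f(v)-f(w)\|\ge d_{\mathcal T}(v,w)$ for all separated pairs. This is the distortion in Zhang's submetric sense. Let $\varepsilon_n(X)$ be the supremum of those $a$ for which $B_X$ contains a weak tree of type $(a,\dots,a)$, with $n$ entries.

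**Theorem D.** *For every $X\in\langle\beta\rangle$ there is $\kappa>0$ such that, for all $n\ge1$,*
$$\frac{\kappa}{\varepsilon_n(X)}\le z_X(2^n)\le c_X(\mathcal T_{2^n})\le\frac{64}{\varepsilon_n(X)}.$$

I do not know whether the renorming conclusions hold without separability. Failure of (3) is witnessed by countably many maps on countable sets. So for arbitrary $X$, Theorem A says that (3) holds if and only if every separable subspace of $X$ is in $\langle\beta_p\rangle$.

## 2. Results used

**(F1)** [DKLR, Sections 2 and 4] A space is in $\langle\beta\rangle$ if and only if it is reflexive and has equivalent $p$-AUC and $r$-AUS norms for some $p,r\in(1,\infty)$. A norm on a reflexive space is $p$-AUC if and only if its dual norm is $p/(p-1)$-AUS.

**(F2)** Let $X$ be separable and reflexive, with an equivalent $p$-AUC norm and an equivalent $r$-AUS norm, where $1<r\le p$. Then $X$ embeds isomorphically into a reflexive space $Z$ with a finite-dimensional decomposition (FDD) whose block sequences satisfy
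$$C^{-1}\Big(\sum\|z_i\|^p\Big)^{1/p}\le\Big\|\sum z_i\Big\|\le C\Big(\sum\|z_i\|^r\Big)^{1/r}. \tag{4}$$
This is [OS, Theorem 1.7]. The hypothesis there is that each normalized weakly null tree has a branch with a lower $\ell_p$-estimate and a branch with an upper $\ell_r$-estimate, with a uniform constant. These tree estimates are the standard consequences of the two asymptotic moduli. The condition $r\le p$ can always be arranged by decreasing $r$.

**(F3)** [Z, proof of Theorem 3.1] If $X\notin\langle\beta\rangle$, there is a Lipschitz map $\phi:\mathcal T\to X$ with $\|\phi(v)-\phi(w)\|\ge d_{\mathcal T}(v,w)$ for separated pairs. If $X$ is also reflexive, this can be arranged for all pairs [BKL, DKLR].

**(F4)** [BG, Section 2] If the norm has $(\beta_p)$, there is $K$ such that, for all $w,z$ and all bounded sequences $(x_n)$,
$$2^{-p}\inf_n\|w-x_n\|^p+\frac1K\inf_i\liminf_n\|x_i-x_n\|^p\le\frac12\|w-z\|^p+\frac12\sup_n\|x_n-z\|^p.$$

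## 3. The renorming

By (F1) and (F2), the next theorem gives the implication $2\Rightarrow1$ of Theorem A. Taking an envelope over random processes is in the spirit of Pisier's martingale renorming [P]. Our process repeatedly deletes or doubles the tail of a functional.

**Theorem 1.** *A reflexive space $Z$ with an FDD satisfying (4), where $1<r\le p<\infty$, has an equivalent norm with property $(\beta_p)$.*

*Proof.* Let $q=p/(p-1)$ and $s=r/(r-1)$, so $1<q\le s$. Write $P_A$ for the FDD projection onto an interval $A$, both in $Z$ and in $Z^*$. Put $P_m=P_{[1,m]}$ and $Q_m=\mathrm{Id}-P_m$.

Define $N(z)=\sup(\sum_i\|P_{A_i}z\|^p)^{1/p}$, where the supremum is over finite families of disjoint intervals. By (4) this is an equivalent norm. Interval projections are contractions for $N$, and $N(z)^p\ge N(P_mz)^p+N(Q_mz)^p$. By Hölder's inequality and the upper estimate in (4), the dual norm $|\cdot|$ of $N$ satisfies
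$$|y|^q\le|P_my|^q+|Q_my|^q,\qquad \sum_i|P_{A_i}y|^s\le B^s|y|^s \tag{5}$$
for some $B$ and all disjoint intervals $A_i$.

*Step 1: random multipliers.* Put $\theta=4^{-s}$. Let $\mathcal S$ be the smallest class of finitely supported laws of scalar sequences that contains the constant sequence $1$ and is closed under the following operation. Given $m\ge0$ and random sequences $\lambda',\lambda''$ with laws in $\mathcal S$, use an independent coin to form
$$\lambda=\begin{cases}\lambda'\,\mathbf 1_{[1,m]}&\text{with probability }1-\theta,\\ \lambda''\,(1+\mathbf 1_{(m,\infty)})&\text{with probability }\theta.\end{cases}$$

Two facts follow by induction on this construction.

* Each realization of $\lambda$ takes finitely many values, all in $\{0,1,2,4,\dots\}$. Its support is an initial interval, on which it is nondecreasing.
* $\mathbb E\,\lambda(j)^{2s}=1$ for every $j$, because $\theta\,2^{2s}=1$.

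Hence $A_k=\{j:\lambda(j)=2^k\}$ is a random interval, and $\mathbb P(j\in A_k)\le4^{-ks}$ for every $j$. Write $\lambda y=\sum_k2^kP_{A_k}y$.

Fix a finitely supported $y\in Z^*$. Let $V(j)$ be the supremum of $\sum_i|P_{J_i}y|^s$ over disjoint intervals $J_i\subseteq[1,j]$. Then $V$ is nondecreasing, $V(0)=0$, and $V\le B^s|y|^s$. Since $V(a)+|P_{(a,b]}y|^s\le V(b)$, every interval $A$ satisfies
$$|P_Ay|^s\le\sum_{j\in A}\big(V(j)-V(j-1)\big).$$
It follows that $\mathbb E|P_{A_k}y|^s\le4^{-ks}B^s|y|^s$. Therefore
$$(\mathbb E|\lambda y|^q)^{1/q}\le(\mathbb E|\lambda y|^s)^{1/s}\le\sum_{k\ge0}2^k4^{-k}B|y|=2B|y|.$$
By density this holds for all $y$. Thus
$$\|y\|_*=\sup_{\mathcal S}(\mathbb E|\lambda y|^q)^{1/q}$$
is a norm with $|y|\le\|y\|_*\le2B|y|$.

*Step 2: a dual inequality.* Put $G=\|\cdot\|_*^q$. Let $a\in P_mZ^*$ and $u,v\in Q_mZ^*$. Multipliers commute with $P_m$, so (5) gives
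$$G(a+v)\le G(a)+G(v). \tag{6}$$
The closure property of $\mathcal S$ gives
$$(1-\theta)G(a)+\theta G(a+2u)\le G(a+u). \tag{7}$$
By convexity and (6),
$$2G(a+u+v)\le G(a+2u)+G(a+2v)\le G(a+2u)+G(a)+2^qG(v).$$
Multiply by $\theta$, apply (7), and use $2^q\theta\le1$. With $\eta=2\theta<1/2$, we obtain
$$(1-\eta)G(a)+\eta G(a+u+v)\le G(a+u)+G(v). \tag{8}$$

*Step 3: property $(\beta_p)$.* Give $Z$ the norm $\|\cdot\|$ whose dual is $\|\cdot\|_*$. Let $x,z\in B_Z$, and let $\varphi$ be a norm-one functional norming $(1-\eta)x+\eta z$. For $v\in Q_mZ^*$, Young's inequality and (8) give
$$\begin{aligned}\|(1-\eta)x+\eta z\|&\le(1-\eta)(P_m\varphi)(x)+\eta(\varphi+v)(z)-\eta v(z)+\|Q_mx\|\\&\le\frac1p+\frac{(1-\eta)G(P_m\varphi)+\eta G(\varphi+v)}q-\eta v(z)+\|Q_mx\|\\&\le1+\frac{G(v)}q-\eta v(z)+\|Q_mx\|.\end{aligned}$$
The space $Q_mZ^*$ is the annihilator of $P_mZ$. Minimizing over $v$ therefore yields
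$$\|(1-\eta)x+\eta z\|\le1-\frac{\eta^p}{p}\operatorname{dist}(z,P_mZ)^p+\|Q_mx\|.$$

Let $(z_n)\subseteq B_Z$ be $t$-separated. Since $P_mZ$ is finite-dimensional, $\limsup_n\operatorname{dist}(z_n,P_mZ)\ge t/2$ for each $m$. Letting $m\to\infty$, we get
$$\inf_n\|(1-\eta)x+\eta z_n\|\le1-(\eta t/2)^p/p.$$
Finally, $(x+z_n)/2$ is a convex combination of $(1-\eta)x+\eta z_n$ and $z_n$, with weight $1/(2-2\eta)\ge1/2$ on the first vector. Hence
$$\inf_n\|(x+z_n)/2\|\le1-(\eta t/2)^p/(2p).\qquad\square$$

## 4. Weak trees and asymptotic convexity

In this section $X$ is separable and reflexive, so $B_X$ is weakly compact and weakly metrizable. The arguments follow the Szlenk-index method of [GKL].

**Lemma 2.** *Suppose $\rho:B_X\to[0,R]$ satisfies*
$$\rho(x)\ge\limsup_n\rho(x_n)+a^p \tag{9}$$
*whenever $x_n\to x$ weakly in $B_X$ and $\|x_n-x\|\to a$. Then $X$ has an equivalent $p$-AUC norm.*

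*Proof.* On $X^*$ define $H(y)=\sup_{x\in B_X}(|y(x)|+\rho(x))$. This function is even, convex and continuous, and $\|y\|\le H(y)\le\|y\|+R$.

Let $(v_n)$ be weakly null with $\|v_n\|\le t$. Choose $x_n$ attaining $H(y+v_n)$ to within $1/n$. Every subsequence has a further subsequence along which $x_n\to x$ weakly and $\|x_n-x\|\to a$. So (9) gives, with $q=p/(p-1)$,
$$\limsup_nH(y+v_n)\le H(y)+\sup_{a\ge0}(ta-a^p)\le H(y)+t^q.$$

Let $\|\cdot\|_H$ be the equivalent norm with unit ball $\{H\le R+1\}$. Since $H(0)\le R$, convexity shows that $H(y)\le R+1+\delta$ implies $\|y\|_H\le1+\delta$. Hence
$$\limsup_n\|y+v_n\|_H\le1+((R+1)t)^q$$
whenever $\|y\|_H\le1$ and $(v_n)$ is weakly null with $\|v_n\|_H\le t$. The dual of $X^*$ is separable, so this sequential estimate says that $\|\cdot\|_H$ is $q$-AUS. Apply (F1). $\square$

The *$p$-mass* of a weak tree is $\inf_{\gamma\text{ leaf}}\sum_{\alpha<\gamma}a_\alpha^p$.

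**Lemma 3.** *(a) If the $p$-masses of weak trees in $B_X$ are bounded, then $X$ has an equivalent $p$-AUC norm.*

*(b) If $X$ has $(L_p)$, then it has an equivalent $p_1$-AUC norm for every $p_1>p$.*

*Proof.* (a) Let $\rho(x)$ be the supremum of the masses of weak trees with root $x$. Given $(x_n)$ as in Lemma 2, pass to a subsequence realizing the upper limit. Join nearly optimal trees rooted at the $x_n$, for large $n$, under the new root $x$. The resulting tree has no infinite branch, and (9) follows.

(b) Fix $\varepsilon>0$. Put $K_0=B_X$. Let $K_{n+1}$ consist of the points of $K_n$ all of whose relative weak neighborhoods in $K_n$ have diameter greater than $\varepsilon$. These sets are weakly closed. By metrizability, each point of $K_n$ is the root of a weak tree of type $(\varepsilon/2,\dots,\varepsilon/2)$ with $n$ entries. So $(L_p)$ gives
$$\rho_\varepsilon(x):=\max\{n:x\in K_n\}\le C\varepsilon^{-p}.$$

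If $x_n\to x$ weakly and $\|x_n-x\|\to a$, then $\rho_\varepsilon(x)\ge\limsup_n\rho_\varepsilon(x_n)$. When $a>\varepsilon$, one can add $1$ to the right side. Every $a\in(0,2]$ satisfies $2^{-k}<a\le2^{1-k}$ for some $k\ge0$. Hence the uniformly convergent sum $\rho=\sum_{k\ge0}2^{(1-k)p_1}\rho_{2^{-k}}$ satisfies (9) with exponent $p_1$. $\square$

## 5. The remaining implications of Theorem A

### Proof of $1\Rightarrow3$

We extend the iteration of (F4) in [BG] to timed trees. Assume that the norm has $(\beta_p)$, let $f:T\to X$ be $1$-Lipschitz, and put $c=2/K$.

For an admissible $(u,I)$ and a vertex $v>u$ at time $\max I$, set
$$e(u,v)=|I|^{1-p}\|f(v)-f(u)\|^p+c\sum_{(u',J)}|J|^{1-p}\sigma_f(u',J)^p.$$
The sum is over admissible pairs with $u\le u'<v$ and $J\subsetneq I$ a right half.

**Claim.** For every $\varepsilon>0$ there are arbitrarily large $j$ for which some $v\ge u^\frown j$ at time $\max I$ satisfies $e(u,v)\le|I|+\varepsilon$.

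Say that an admissible pair $(u',I')$ precedes $(u,I)$ if $u'>u$, or if $u'=u$ and $I'\subsetneq I$. This relation is well founded, because $T$ has no infinite branch and each vertex belongs to finitely many admissible pairs. We use induction on it.

If $I=I_u$, any successor of $u$ works. Otherwise apply the claim to $(u,I_-)$. This gives $z\ge u^\frown j$ at time $\max I_-$, with $j$ as large as desired and $e(u,z)\le|I_-|+\varepsilon$.

The pair $(z,I_+)$ is admissible. The claim gives $v_n\ge z^\frown j_n$ at time $\max I$, with $j_n\to\infty$ and $e(z,v_n)\le|I_+|+\varepsilon$. Pass to a subsequence on which the numbers $|I_+|^{1-p}\|f(v_n)-f(z)\|^p$ differ by at most $\varepsilon$. By the definition of $\sigma_f$,
$$\inf_i\liminf_n\|f(v_i)-f(v_n)\|\ge\sigma_f(z,I_+).$$
Apply (F4) to $f(u)$, $f(z)$ and $(f(v_n))$, and multiply by $2|I_+|^{1-p}$. For some $n$ we obtain
$$\begin{aligned}&|I|^{1-p}\|f(v_n)-f(u)\|^p+c|I_+|^{1-p}\sigma_f(z,I_+)^p\\&\qquad\le|I_-|^{1-p}\|f(z)-f(u)\|^p+|I_+|^{1-p}\|f(v_n)-f(z)\|^p+2\varepsilon.\end{aligned}$$
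Thus $e(u,v_n)\le e(u,z)+e(z,v_n)+2\varepsilon\le|I|+4\varepsilon$. This proves the claim.

Applied to $(\emptyset,[0,1])$, the claim gives (3) with $C=1/c$. $\square$

### Proof of $3\Rightarrow2$

Suppose (3) holds with constant $C$. If $X\notin\langle\beta\rangle$, take $\phi$ from (F3), give $\mathcal T_{2^k}$ steps of length $2^{-k}$, and put $f=2^{-k}\phi$. Then $\operatorname{Lip}(f)\le\operatorname{Lip}(\phi)$ and $\sigma_f(u,I)\ge2|I|$. The left side of (3) is at least $2^{p-1}k$, which is impossible for large $k$.

So $X\in\langle\beta\rangle$, and $X$ is reflexive. Let $(x_\alpha)_{\alpha\in S}$ be a weak tree in $B_X$ with $p$-mass $M$. By Lemma 3(a), it suffices to bound $M$.

*Step 1: pruning.* We pass to subsequences of successors and relabel, which does not decrease the mass. We arrange that whenever $a_\alpha>0$ there is a weakly null sequence $(y_{\alpha,j})_j$ in $2B_{X^*}$ with
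$$y_{\alpha,j}(x_\gamma)>a_\alpha/2\qquad\text{for all }\gamma\ge\alpha^\frown j. \tag{10}$$

Proceed from the root. At a vertex $\alpha$ with $a_\alpha>0$, choose $y_j\in B_{X^*}$ norming $x_{\alpha^\frown j}-x_\alpha$. Pass to a subsequence with $y_j\to y$ weakly, and put $y_{\alpha,j}=y_j-y$. Then $\liminf_jy_{\alpha,j}(x_{\alpha^\frown j})\ge a_\alpha$. After discarding finitely many $j$, (10) holds for $\gamma=\alpha^\frown j$.

At every non-leaf $\alpha$, also discard the successors that violate one of the inequalities (10) already imposed on $x_\alpha$. These are finitely many weakly open conditions, so only finitely many successors are lost.

*Step 2: a timed tree.* Given an infinite increasing sequence of integers, we construct a piecewise affine path $[0,1]\to X$ starting at $0$. Each affine step consumes one term of the sequence.

For a dyadic interval $I$ and $\alpha\in S$ with $|\alpha|=d$, define the procedure $\mathrm{Run}(I,\alpha)$ as follows. Split $I$, from left to right, into dyadic intervals $I_0,I_1,\dots,I_{d+2}$ with
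$$|I_0|=2^{-d-2}|I|,\qquad |I_i|=2^{i-1}|I_0|\quad(i\ge1).$$
Each $I_i$ with $i\ge1$ is a right half. First make one step over $I_0$ with velocity $x_\alpha$. Then, for $i=1,\dots,d+2$ in turn:

* if $\alpha$ is a leaf, make one step over $I_i$ with velocity $x_\alpha$;
* otherwise, let $j$ be the next unconsumed term and perform $\mathrm{Run}(I_i,\alpha^\frown j)$, whose first step consumes $j$.

Since $S$ is well founded, $\mathrm{Run}([0,1],\emptyset)$ terminates on every input. The time interval of each step depends only on the terms consumed before it. Indeed, the first interval of $\mathrm{Run}(I_i,\alpha^\frown j)$ depends on $I_i$ and $d$, but not on $j$. The velocity of a step depends only on the terms consumed up to and including that step.

Hence the consumed initial segments form a timed tree $T$. Let $f(u)$ be the position of the path after $u$ has been consumed. Then $f:T\to X$ is well defined and $1$-Lipschitz.

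*Step 3: separation.* Suppose a call $\mathrm{Run}(I,\alpha^\frown j)$ begins at the vertex $u$. Then $(u,I)$ is admissible and $I$ is a right half. For every possible next term $j$, the corresponding call is made with the same $I$ and $\alpha$. If $w\ge u^\frown j$ has time $\max I$, then $(f(w)-f(u))/|I|$ is a convex combination of vectors $x_\gamma$ with $\gamma\ge\alpha^\frown j$.

If $a_\alpha>0$, then (10) gives $y_{\alpha,j}(f(w)-f(u))\ge|I|a_\alpha/2$. For fixed $v$ we have $y_{\alpha,j}(f(v)-f(u))\to0$. Therefore
$$\sigma_f(u,I)\ge|I|a_\alpha/4. \tag{11}$$
This is trivial if $a_\alpha=0$.

Fix a leaf $b$ of $T$. For almost every $t\in[0,1]$, the calls along $b$ whose intervals contain $t$ have labels forming a path from the root in $S$. This path reaches a leaf of $S$ unless $t$ lies in the interval $I_0$ of some call. Calls with labels of the same length have non-overlapping intervals. So the exceptional set has measure at most $\sum_{d\ge0}2^{-d-2}=1/2$.

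Summing (11) over the calls along $b$ other than the initial one gives
$$\sum_{(u,I)\in\mathcal R(b)}|I|^{1-p}\sigma_f(u,I)^p\ge4^{-p}\sum_{\mathrm{Run}(I,\alpha^\frown j)}|I|\,a_\alpha^p\ge4^{-p}M/2.$$
Thus $M\le2\cdot4^pC$. This completes the proof of Theorem A. $\square$

## 6. Trees of bounded height

### 6.1 An embedding

The next construction is modeled on Bourgain's embedding of trees [B].

**Lemma 4.** *Suppose $B_X$ contains a weak tree of type $(a_1,\dots,a_n)$. Then there is a $1$-Lipschitz map $f:\mathcal T_{2^n}\to X$ such that*
$$\|f(v)-f(w)\|\ge2^{n-d}a_d/8$$
*whenever $1\le d\le n$ and the integer interval $(|v\wedge w|,|v|]$ contains a block of length $2^{n-d}$.*

*Proof.* For $v\ne\emptyset$, take the block of length $2^{n-d}$ containing $|v|$. Let $v[d]$ be the initial segment of $v$ whose length is the least element of that block. Let $\Gamma$ be the countable set of all pairs $(v[d],d)$. For $d>1$, call $(u[d-1],d-1)$ the parent of $(u,d)$. Enumerate $\Gamma$ so that parents come before their children.

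In this order, assign to each $(u,d)$ a vertex $\alpha(u,d)$ of the weak tree. It is to be a successor of the vertex assigned to the parent, or of the root if $d=1$. Put
$$e_{u,d}=x_{\alpha(u,d)}-x_{\alpha(u,d)^-}.$$
Each $e_{u,d}$ is chosen from a weakly null sequence with norms at least $a_d$. By Mazur's argument, we can make these vectors a basic sequence with constant at most $2$.

Define $f(\emptyset)=0$ and
$$f(v)-f(v^-)=\frac12\sum_{d=1}^ne_{v[d],d}=\frac12\big(x_{\alpha(v,n)}-x_\emptyset\big).$$
This map is $1$-Lipschitz. Let $I$ be a block as in the statement, and let $u$ be the initial segment of $v$ of length $\min I$. The coefficient of $e_{u,d}$ is $|I|/2$ in $f(v)$ and $0$ in $f(w)$. Coordinate projections have norm at most $4$, so the estimate follows. $\square$

### 6.2 Iterated weak limits

In this subsection $X\in\langle\beta\rangle$ is separable. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For a bounded $X$-valued function $g$ on increasing $h$-tuples, put
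$$\|g\|_{\mathcal U}=\lim_{n_1}\cdots\lim_{n_h}\|g(n_1,\dots,n_h)\|,\qquad E_ig=\text{weak-}\lim_{n_{i+1}}\cdots\lim_{n_h}g.$$
All limits are along $\mathcal U$, and "almost every" refers to the product ultrafilters. We regard $E_ig$ as a function of all $h$ variables. The $E_i$ are contractions for the seminorm $\|\cdot\|_{\mathcal U}$, and $E_iE_j=E_{\min(i,j)}$. For an integer interval $A=(a,b]$, put $D_A=E_b-E_a$.

**Lemma 5.** *(a) Suppose $\|g\|_{\mathcal U}<1$, the intervals $J_1<\dots<J_n$ are adjacent, and $0<a_d<\|D_{J_d}g\|_{\mathcal U}$ for each $d$. Then $B_X$ contains a weak tree of type $(a_1,\dots,a_n)$.*

*(b) There are $r>1$ and $U$, depending only on $X$, such that*
$$\Big\|\sum_lg_l\Big\|_{\mathcal U}\le U\Big(\sum_l\|g_l\|_{\mathcal U}^r\Big)^{1/r}$$
*whenever $g_l=D_{J_l}g_l$ for disjoint intervals $J_1<\dots<J_n$.*

*Proof.* (a) Write $J_d=(i_{d-1},i_d]$. Let $K_d$ be the set of roots of weak trees of type $(a_{d+1},\dots,a_n)$, with $K_n=B_X$. We show by backward induction that $E_{i_d}g\in K_d$ almost everywhere. This is clear for $d=n$.

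Assume it for $d$. For almost every tuple $u$ of length $i_{d-1}$, the point $x=E_{i_{d-1}}g(u)$ lies in the weak closure of $\{y\in K_d:\|y-x\|\ge a_d\}$. By metrizability, $x$ is the weak limit of a sequence from this set. So $x\in K_{d-1}$. In particular $K_0\neq\emptyset$.

(b) By (F1) and (F2), embed $X$ in a space with an FDD that has an upper $\ell_r$-estimate. Fix $\delta>0$. Let $\Omega$ be the set of tuples at which the norms of every $g_l$ and of $\sum_lg_l$ are within $\delta$ of the corresponding seminorms. Call an initial segment *good* if almost all its extensions lie in $\Omega$. The empty segment is good, and almost every extension of a good segment is good.

The function $g_l$ does not depend on the variables after $J_l$. When the earlier variables are fixed, its iterated weak limit in the variables of $J_l$ is zero. We can therefore choose the variables successively, keeping the segment good, so that the values of the $g_l$ are within $\delta$ of successive block vectors of the FDD. Apply the upper estimate and let $\delta\to0$. $\square$

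Now let $h=2^k$ and let $f:\mathcal T_h\to X$ be bounded. Put $f_i(n_1,\dots,n_h)=f(n_1,\dots,n_i)$ and $g_i=f_i-f_{i-1}$. The family
$$\mathcal A_i=\{\{i\}\}\cup\{J_-:J\text{ is a block with }i\in J_+\}$$
partitions $(0,i]$ into at most $k+1$ intervals.

**Proposition 6.** *For every $p>1$ there is $C=C(X,p)$ such that*
$$\sum_{I\text{ block}}|I|^{1-p}\sigma_f(I)^p\le C\sum_{i=1}^h\sum_{A\in\mathcal A_i}\|D_Ag_i\|_{\mathcal U}^p.$$

*Proof.* For a block $I=(a,b]$, put $\Delta_I=f_b-E_af_b=\sum_{i\in I}D_Ig_i$. Let $t>\|\Delta_I\|_{\mathcal U}$. For almost every $u$ of length $a$ and almost every $j$, some $w\ge u^\frown j$ of length $b$ satisfies $\|f(w)-E_af_b(u)\|<t$. The triangle inequality then gives
$$\sigma_f(I)\le2\|\Delta_I\|_{\mathcal U}. \tag{12}$$

Define $W_{\{i\}}=D_{\{i\}}g_i$, and $W_J=\sum_{i\in J_+}D_{J_-}g_i$ for blocks $J$ with $|J|\ge2$. Then $W_J=D_JW_J$. Since $D_{I_+}g_i=0$ for $i\in I_-$, we have $\Delta_I=\Delta_{I_-}+\Delta_{I_+}+W_I$. Hence $\Delta_I=\sum_{J\subseteq I}W_J$, the sum being over blocks. Hölder's inequality gives
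$$\Sigma:=\sum_J|J|^{1-p}\|W_J\|_{\mathcal U}^p\le\sum_i\sum_{A\in\mathcal A_i}\|D_Ag_i\|_{\mathcal U}^p. \tag{13}$$

Decrease $r$ so that $1<r\le p$. For each $m$, apply Lemma 5(b) and then Hölder's inequality to the $2^m$ blocks $J\subseteq I$ of length $2^{-m}|I|$. This yields
$$|I|^{1/p-1}\|\Delta_I\|_{\mathcal U}\le U\sum_{m\ge0}2^{-m(1-1/r)}\Big(\sum_{J\subseteq I,\ |J|=2^{-m}|I|}|J|^{1-p}\|W_J\|_{\mathcal U}^p\Big)^{1/p}.$$
For fixed $m$, each $J$ occurs for at most one $I$. Minkowski's inequality over $I$ therefore gives
$$\Big(\sum_I|I|^{1-p}\|\Delta_I\|_{\mathcal U}^p\Big)^{1/p}\le\frac{U}{1-2^{1/r-1}}\,\Sigma^{1/p}.$$
Combine this with (12) and (13). $\square$

## 7. Proofs of Theorem B, Corollary C and Theorem D

### Proof of Theorem B

$1\Rightarrow2$. By [BG, Theorem A], an umbel $p$-convex Banach space is in $\langle\beta\rangle$, so it is reflexive. Also (1) implies (2).

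$2\Rightarrow3$. Inequality (2) prevents a bi-Lipschitz embedding of $\mathcal T$, so $X\in\langle\beta\rangle$ by (F3). Given a weak tree of type $(a_1,\dots,a_n)$, apply (2) to the map from Lemma 4. An interval of $2^s$ integers, $s\geq 1$, contains a block of length $2^{s-1}$. Hence
$$\sum_{s=1}^{n-1}(a_{n-s+1}/16)^p\le C.$$
Since $a_1\le2$, this proves $(L_p)$.

$3\Rightarrow1$. Failure of (1) is witnessed in a separable subspace, so assume that $X$ is separable. We may also assume that the right side of (1) is finite, so that $f$ is bounded. By Lemma 5(a), $(L_p)$ and homogeneity,
$$\sum_{A\in\mathcal A_i}\|D_Ag_i\|_{\mathcal U}^p\le C\|g_i\|_{\mathcal U}^p\le C\sup_{|v|=i}\|f(v)-f(v^-)\|^p.$$
Here intervals with $\|D_Ag_i\|_{\mathcal U}=0$ are first merged with a neighbor, which does not change the sum. Proposition 6 now gives (1).

The last assertion of the theorem follows from Lemma 3(b) and Theorem A. $\square$

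### Proof of Corollary C

By [Z, Theorems 4.1 and 4.4], $Y\in\langle\beta\rangle$, so $Y$ is reflexive. By Theorem B, it remains to transfer (2) to $Y$. We recall this argument from [Z] and [BG].

There is a constant $A$ with the following property. For each $1$-Lipschitz $f:\mathcal T_h\to Y$ and each $\lambda\ge1$, some $g:\mathcal T_h\to X$ satisfies
$$\operatorname{Lip}(g)\le A\lambda,\qquad\|g(v)-g(w)\|\ge\lambda\|f(v)-f(w)\|/A-A.$$

For an embedding $F$, take $g=F\circ(\lambda f)$.

For a quotient map $F:S\to Y$, [Z, Corollary 4.3] gives $C$ and $K$ such that $B_Y(F(x),t)$ lies in the $K$-neighborhood of $F(B_S(x,Ct))$ for all $x\in S$ and $t>0$. Starting at the root, choose $g(v)\in S$ with
$$\|F(g(v))-\lambda f(v)\|\le K,\qquad\|g(v)-g(v^-)\|\le C(\lambda+K).$$
The lower bound for $g$ follows because $\|F(x)-F(x')\|\le L\|x-x'\|+L$ for some $L$.

Apply (2) to $g$, divide by $\lambda^p$, and let $\lambda\to\infty$. $\square$

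### Proof of Theorem D

The middle inequality is immediate.

For the upper bound, apply Lemma 4 with all weights equal to $a$. Given $v\ne w$, assume $|v|\ge|w|$. The interval $(|v\wedge w|,|v|]$ has length at least $d_{\mathcal T}(v,w)/2$. It contains a block, other than $(0,2^n]$, of at least a quarter of its length. So $\|f(v)-f(w)\|\ge a\,d_{\mathcal T}(v,w)/64$. Let $a$ tend to $\varepsilon_n(X)$.

For the lower bound we may assume that $X$ is separable. Indeed, one separable subspace realizes all the infima $z_X(2^n)$, and passing to it cannot increase $\varepsilon_n$. Take $r$ and $U$ from Lemma 5(b), and fix $p\in(1,r)$. The constants $c_1,c_2>0$ below depend only on $X$.

Let $h=2^n$, and let $f$ be a map as in the definition of $z_X(h)$, with finite Lipschitz constant $L$. Then $\sigma_f(I)\ge2|I|$ for every block $I$. The blocks have total length $(n+1)h$, so Proposition 6 gives an index $i$ with
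$$\sum_{A\in\mathcal A_i}\|D_Ag_i\|_{\mathcal U}^p\ge c_1(n+1).$$
Let $b_1\ge b_2\ge\cdots$ be these seminorms in decreasing order. There are at most $n+1$ of them, and
$$\sum_{\ell=1}^{n+1}\Big(\frac{n+1}{\ell}\Big)^{p/r}\le\frac{n+1}{1-p/r}.$$
So some $\ell\le n+1$ satisfies $b_\ell\ge c_2((n+1)/\ell)^{1/r}$.

Put $m=\lceil(n+1)/\ell\rceil\le2(n+1)/\ell$. On increasing $mh$-tuples, let $g$ be the sum of $m$ copies of $g_i-E_0g_i$, placed in consecutive groups of $h$ variables. Lemma 5(b) gives $\|g\|_{\mathcal U}\le2LUm^{1/r}$.

If an interval $A$ lies in one group, then $D_A$ annihilates the copies in all other groups. Hence there are $m\ell\ge n$ disjoint intervals $A$ with $\|D_Ag\|_{\mathcal U}\ge b_\ell$. Enlarge $n$ of them to adjacent intervals $J$. For $A\subseteq J$ we have $D_A=D_AD_J$, and $D_A$ has norm at most $2$. So each enlarged interval satisfies $\|D_Jg\|_{\mathcal U}\ge b_\ell/2$. Lemma 5(a) now gives
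$$\varepsilon_n(X)\ge\frac{b_\ell}{4LUm^{1/r}}\ge\frac{c_2}{8UL}.$$
Taking the infimum over $f$ completes the proof. $\square$

## References

[B] J. Bourgain, *The metrical interpretation of superreflexivity in Banach spaces*, Israel J. Math. 56 (1986).

[BG] F. Baudier, C. Gartland, *Umbel convexity and the geometry of trees*, Adv. Math. 438 (2024); arXiv:2103.16011.

[BKL] F. Baudier, N. J. Kalton, G. Lancien, *A new metric invariant for Banach spaces*, Studia Math. 199 (2010).

[BZ] F. Baudier, S. Zhang, *(β)-distortion of some infinite graphs*, J. London Math. Soc. 93 (2016); arXiv:1504.04250.

[DKLR] S. J. Dilworth, D. Kutzarova, G. Lancien, N. L. Randrianarivony, *Equivalent norms with the property (β) of Rolewicz*, RACSAM 111 (2017); arXiv:1506.07978.

[DKR] S. J. Dilworth, D. Kutzarova, N. L. Randrianarivony, *The transfer of property (β) of Rolewicz by a uniform quotient map*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1408.6424.

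[DKRRZ] S. J. Dilworth, D. Kutzarova, N. L. Randrianarivony, J. P. Revalski, N. V. Zhivkov, *Compactly uniformly convex spaces and property (β) of Rolewicz*, J. Math. Anal. Appl. 402 (2013).

[GKL] G. Godefroy, N. J. Kalton, G. Lancien, *Szlenk indices and uniform homeomorphisms*, Trans. Amer. Math. Soc. 353 (2001).

[MN] M. Mendel, A. Naor, *Markov convexity and local rigidity of distorted metrics*, J. Eur. Math. Soc. 15 (2013).

[OS] E. Odell, Th. Schlumprecht, *A universal reflexive space for the class of uniformly convex Banach spaces*, Math. Ann. 335 (2006); arXiv:math/0507509.

[P] G. Pisier, *Martingales with values in uniformly convex spaces*, Israel J. Math. 20 (1975).

[Z] S. Zhang, *A submetric characterization of Rolewicz's property (β)*, arXiv:2101.08707.
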